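# Optical conductivity in disordered alloys: configuration averaging in polynomial time at weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic method, with a proven error bound, for the configuration averaged optical conductivity of a weakly disordered binary alloy. It allows many orbitals per site, off-diagonal disorder and random currents. At energy resolution $\delta$, the augmented space recursion guarantees an accuracy $\epsilon$ at a cost $\epsilon^{-O(1/\delta)}$. For disorder of small strength $\lambda$, and a host whose Green function decays at least as a power, we reduce this to $\epsilon^{-O(1+\lambda^2/\delta)}$. At a resolution equal to any fixed fraction of the scattering rate the cost is therefore polynomial, down to stretched-exponentially small errors. The proof bounds every scattering diagram in terms of a graph invariant which also controls the cost of evaluating it.

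PACS: 71.23.-k

## 1. Introduction

Tarafder and Mookerjee [1] obtained the averaged current correlation function of a binary alloy by a recursion in augmented space [2]. No configurations are sampled and no effective medium is assumed. The recursion vectors, however, grow exponentially. Already for one band with site disorder, $2i$ hops along a line and $i$ changes of configuration reach $\binom{2i}{i}$ different states. The calculation in [1] stopped at ten steps and was closed with a terminator of unknown error.

The difficulty is greatest in good metals. We measure energies in units of the hopping. The general error bound after $n$ steps decays as $e^{-{\rm const}\cdot n\delta}$, so a guaranteed accuracy $\epsilon$ costs $\epsilon^{-O(1/\delta)}$. Disorder of strength $\lambda$ produces structures, such as the Drude peak, of width $\lambda^2$. Resolving them in this way has a cost exponential in $\lambda^{-2}$.

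Other deterministic schemes do not remove the difficulty. The coherent potential approximation (CPA) [3] and the ladder approximation in augmented space [4] have no adjustable accuracy. Cluster extensions of the CPA [5] involve exponentially many configurations. Separator methods compute certain other lattice series to order $n$ in $d$ dimensions in time $\exp O(n^{1-1/d})$ [6], but even that rate would be exponential in a power of $1/\lambda$. Chebyshev methods on random supercells [7] have polynomial cost and controlled finite-size errors [8], but their configuration average is statistical.

We start from the zero temperature Kubo–Greenwood formula, which occupies the correct states in every configuration. With $e=\hbar=1$ and $G(z)=(z-H)^{-1}$, the conductivity per site is

$$
\sigma(\omega)=\frac{\pi}{\omega}\int_{E_F-\omega}^{E_F}S(E)\,dE,\qquad
S(E)=\mathcal T\big[\,j\,\rho_\delta(E)\,j\,\rho_\delta(E+\omega)\big]. \tag{1}
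$$

Here $\rho_y(E)=\frac{i}{2\pi}[G(E+iy)-G(E-iy)]$, and $\mathcal T[X]=\;\ll\!{\rm tr}\,X_{00}\!\gg$ is the averaged trace per site of the infinite alloy. This trace is cyclic. We write $\|X\|_2^2=\mathcal T[X^*X]$.

Our goal is to compute (1), vertex corrections included, deterministically and at a cost $\epsilon^{-O(1+\lambda^2/\delta)}$. The precise statement is in section 4. Rigorous work on weak disorder [9, 10, 11] has been directed at the Boltzmann and diffusive behaviour. We know of no earlier deterministic scheme with polynomial cost at arbitrary power-law accuracy in this regime.

The first step moves the energies away from the real axis, an idea familiar in alloy theory [12]. Let $\delta<\eta$, and put

$$
y_a=\eta\Big(1+\frac am\Big),\qquad w_a=\prod_{b\ne a}\frac{\delta-y_b}{y_a-y_b},\qquad a=1,\dots,m .
$$

For $z=E+i\delta$, $z_a=E+iy_a$ and real $t$, Lagrange interpolation gives

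$$
\frac1{z-t}-\sum_a\frac{w_a}{z_a-t}=\frac1{z-t}\prod_a\frac{z_a-z}{z_a-t}.
$$

Each factor in the product has modulus at most $1-\delta/y_a\le e^{-\delta/2\eta}$. Also $|w_a|\le(2m)^{m-1}/[(a-1)!(m-a)!]$. Hence, in every configuration,

$$
\Big\|\rho_\delta(E)-\sum_aw_a\rho_{y_a}(E)\Big\|\le\frac{e^{-m\delta/2\eta}}{\pi\delta},\qquad \sum_a|w_a|\le(4e)^m\le11^m. \tag{2}
$$

We shall take $\eta$ to be a large multiple of $\lambda^2$. It then remains to compute averages of order $n$ in the disorder with exponentially small error, in time $e^{O(n)}$ times a fixed power of $1/\lambda$. This strategy resembles Barvinok's method for partition functions [13]. The obstacle is that there are factorially many diagrams, and a direct sum over the positions in one diagram costs $\lambda^{-O(n)}$.

## 2. Augmented space formulation

The lattice is $\mathbb Z^d$, $d\ge2$, with $q$ orbitals per site. The occupation variables $n_R\in\{0,1\}$ are independent with mean $x$. Put $\xi_R=n_R-x$, and let $\xi$ be the operator of multiplication by $\xi_R$.

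In augmented space $\xi_R$ becomes $\sqrt{x(1-x)}\,\mathbf T_R^{\uparrow\downarrow}+(1-2x)\mathbf P_R^\downarrow$, and averages are expectation values in the state with empty cardinality sequence [1, 2]. We evaluate these by the cumulant expansion [14], without storing any augmented space vector.

A *kernel* $K$ is a translation invariant operator with summable $q\times q$ blocks $K(R-R')$ and Fourier transform $\hat K(k)$. Integrals over the Brillouin zone are normalized to one. Let $u_l$ be the cumulants of $\xi_R$. Then

$$
\mathcal T[\xi K_1\xi K_2\cdots\xi K_n]=\sum_\pi u_\pi\,{\rm Val}(\pi),\qquad u_\pi=\prod_{B\in\pi}u_{|B|}, \tag{3}
$$

$$
{\rm Val}(\pi)=\sum {\rm tr}\big[K_1(R_1-R_2)\cdots K_n(R_n-R_1)\big].
$$

A *diagram* $\pi$ is a partition of $\{1,\dots,n\}$ into blocks of size at least two. The last sum runs over all positions which are constant on blocks, with $R_1=0$. Different blocks may occupy the same site.

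Two blocks cross if there are points $a<b<c<e$ with $a,c$ in one and $b,e$ in the other. The classes of blocks generated by crossing are the *components* of $\pi$ [15]. They form a non-crossing partition, so at least one of them occupies an interval. Each component, on its own points, is *connected*: no proper subinterval is a union of blocks.

A connected diagram with $l$ points and $v$ blocks defines a multigraph $\mathcal G$. Its vertices are the blocks, and its $l$ edges follow the closed tour $1\to2\to\dots\to l\to1$. Let $\beta$ be the number of independent cycles left when loops are deleted and parallel edges are merged. We define

$$
h=l-2v,\qquad p=h+\max(\beta-2,0). \tag{4}
$$

The *complexity* $p(\pi)$ of a general diagram is the sum of (4) over its components. The non-crossing pairings, which make up the self-consistent Born and ladder approximations, have $p=0$. So do the maximally crossed pairings.

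We shall show that diagrams of high complexity are small, while those of low complexity are few and cheap.

Let $H_0$ be a Hermitian kernel of finite range, with Green function $G_0$. Our hypothesis on this host is that, for some $g,\kappa>0$,

$$
\|G_0(R;E+iy)\|\le g\,(1+|R|)^{-\kappa}\qquad\text{for } |E-E_F|\le\omega,\quad 0<|y|\le1. \tag{H}
$$

Examples are given in section 4. Constants $C$ may change from line to line. They depend on $d,q,g,\kappa$, on a bound for $|E_F|+\omega$, and on bounds for the number, range and size of the local kernels in $H$ and $j$. They do not depend on $x,\lambda,\eta,\delta$ or $\epsilon$.

Fix $E\in[E_F-\omega,E_F]$ and $0<\eta\le\frac12$, and set

$$
F(k)^2=\sum_{E'=E,\,E+\omega}{\rm tr}\big[(E'-\hat H_0(k))^2+\eta^2\big]^{-1},\qquad \nu=\eta F^2,
$$

$$
\alpha=\frac{2\kappa}{d+2\kappa},\qquad \gamma=\frac{\alpha}{256}.
$$

Clearly $C^{-1}\le F\le C/\eta$. We write $\check\nu(R)$ for the Fourier coefficients of $\nu$.

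**Lemma 1.** *Under (H),*

$$
\int F\le C\ln\frac1\eta,\qquad \int\nu\le C,\qquad \int\nu^{2/3}\le C\eta^{1/3},\qquad \sum_R|\check\nu(R)|^4\le C\eta^{\alpha-1}.
$$

*Proof.* For $t\le1$, the set of $k$ where $\hat H_0(k)$ has an eigenvalue within $t$ of $E'$ has measure at most $2t\,|{\rm Im\,tr}\,G_0(0;E'+it)|\le Ct$. Thus $\{F>s\}$ has measure at most $C/s$. Together with $F\le C/\eta$, this gives the first three bounds.

By (H), $|\check\nu(R)|\le C(1+|R|)^{-\kappa}$. Also $\sum|\check\nu|^2=\int\nu^2\le C/\eta$. Splitting the last sum at $|R|=\ell$ bounds it by $C\ell^d+C\ell^{-2\kappa}/\eta$. Choose $\ell^{d+2\kappa}=1/\eta$. ∎

We measure kernels in the norm

$$
\|K\|_*=\max\Big\{\sup_k\frac{\|\hat K(k)\|}{F(k)},\ \sup_R\|K(R)\|\Big\}\le C\|K\|,
$$

where $\|K\|$ is the operator norm. If $A,A'$ have bounded range and size, ${\rm Re}\,z\in\{E,E+\omega\}$ and $\eta\le|{\rm Im}\,z|\le1$, then $\|AG_0(z)A'\|_*\le C$. From $F\le C/\eta$ and $\int F^2\le C/\eta$ we also have

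$$
\|K\Sigma K'\|_*\le C\eta^{-1}\|K\|_*\,\|\Sigma\|\,\|K'\|_* . \tag{5}
$$

The next estimate says that a sum of two independent momenta on the energy shell is rarely on the shell. It gains a small factor for each of $r$ such sums simultaneously.

**Lemma 2.** *Let $A$ be a $t\times t$ integer matrix with determinant $\pm1$. Suppose that $I$ is a set of $r$ rows, that $J_1,J_2$ are disjoint sets of $r$ columns, and that $A_{I,J_1}$ and $A_{I,J_2}$ are nonsingular. Then, for any shifts $a_e$,*

$$
\int\prod_{e=1}^t\nu(k_e)^{1/2}\,\nu\big((Ak)_e+a_e\big)^{1/2}\,dk_1\cdots dk_t\le C^t\eta^{\alpha r/4}.
$$

*Proof.* The map $k'=Ak+a$ is a volume preserving bijection. Let $f(k')=\prod_e\nu(k_e)$, and let $f_I$ be its integral over the $k'_e$ with $e\notin I$. Apply the Cauchy–Schwarz inequality in those variables, and Hölder's inequality in the others. The integral is at most

$$
C^t\int f_I^{1/2}\prod_{e\in I}\nu(k'_e)^{1/2}\le C^t\Big(\int f_I^2\Big)^{1/4}\Big(\int\nu^{2/3}\Big)^{3r/4}.
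$$

The Fourier coefficient of $f_I$ at $X\in(\mathbb Z^d)^I$ has modulus $\prod_{e=1}^t|\check\nu((A_I^{\sf T}X)_e)|$, where $A_I$ consists of the rows in $I$. Bound the factors outside $J_1\cup J_2$ by constants. Each map $X\mapsto A_{I,J_i}^{\sf T}X$ is injective. Parseval's identity, followed by Cauchy–Schwarz between the factors in $J_1$ and those in $J_2$, therefore gives

$$
\int f_I^2\le C^t\Big(\sum_R|\check\nu(R)|^4\Big)^r .
$$

By Lemma 1 the total power of $\eta$ is $(\alpha-1)r/4+r/4=\alpha r/4$. ∎

A connected diagram on $l$ points defines a self-energy kernel. Its value $\Sigma(R_1-R_l)$ is the sum of $K_1(R_1-R_2)\cdots K_{l-1}(R_{l-1}-R_l)$ over $R_2,\dots,R_{l-1}$, subject to all positions being constant on blocks.

**Lemma 3.** *For a connected diagram of complexity $p$,*

$$
\|\Sigma\|\le C^l\,\eta^{1-l/2+\gamma p}\prod_{i<l}\|K_i\|_* .
$$

*Proof.* Normalize $\|K_i\|_*=1$. Fixing all orbital indices costs $q^l$, so we may treat the kernels as scalars. In $\hat\Sigma(k)$ the closing edge $l\to1$ carries a plane wave.

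(i) *Two spanning trees.* The tour crosses every cut of $\mathcal G$ an even number of times. If it crossed a cut only twice, one side would be an interval of points, contrary to connectedness. So every cut has at least four edges.

After removal of the closing edge, every partition of the vertices into $t\ge2$ parts is still crossed by at least $2t-1$ edges. By the theorem of Nash-Williams and Tutte [16], $2(t-1)$ such edges for every partition suffice for the existence of two edge-disjoint spanning trees $T_1,T_2$. There remain $l-1-2(v-1)=h+1$ *extra* edges.

(ii) *A bound in real space.* Bound the extra kernels by one, and apply Cauchy–Schwarz between the two trees. Since $\sum_R|K_i(R)|^2\le C/\eta$,

$$
|\hat\Sigma(k)|\le C^l\eta^{1-v}=C^l\eta^{1-l/2+h/2}. \tag{6}
$$

(iii) *Cycles give a matching.* Let $s$ be the number of edges of $T_1$ with no parallel edge in $T_2$. The same number of edges of $T_2$ have no parallel edge in $T_1$. Counting also the extra edges and the closing edge gives $\beta\le s+h+2$, so $p\le s+2h$.

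Choose a maximal matching $M$ among these $s$ edges of $T_1$, and let $\mu=|M|$. Each of the $s$ edges touches one of the $2\mu$ matched vertices. All degrees in $\mathcal G$ are at least four, and $\sum(\deg-4)=2h$. Hence $s\le8\mu+2h$, and

$$
p\le8\mu+4h. \tag{7}
$$

If $\mu=0$, then (6) and (7) prove the lemma. This includes the case $v=1$. Assume from now on that $\mu\ge1$.

(iv) *The matching gives two minors.* Momentum conservation expresses the momenta on $T_1$ as $Ak+a$. Here $k$ lists the momenta on $T_2$, and $a$ depends on the extra and external momenta. We have $A=-\partial_1^{-1}\partial_2$, where $\partial_i$ is the reduced incidence matrix of $T_i$. Thus $A$ is an integer matrix with determinant $\pm1$.

The column of $A$ belonging to an edge lists, with signs, the path in $T_1$ between its ends. Keep only the rows $I_0=T_1\setminus M$. This gives the corresponding matrix for the contracted graph $\mathcal G/M$. A set of its columns is therefore independent exactly when those edges form a forest in $\mathcal G/M$.

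Choose $J\subset T_2$ to be a spanning tree of $\mathcal G/M$. Then $A_{I_0,J}$ is nonsingular. The remaining $\mu$ edges of $T_2$ form a forest in $\mathcal G$. They touch at least $\mu$ vertices of $\mathcal G$, hence at least $\mu/2$ vertices of $\mathcal G/M$. None becomes a loop, because none is parallel to an edge of $M$. They therefore contain a forest $J_2$ of $\mathcal G/M$ with $r\ge\mu/4$ edges.

Choose $I\subset I_0$ with $A_{I,J_2}$ nonsingular. The rows $I$ of $A_{I_0,J}$ are independent, so some $J_1\subset J$ makes $A_{I,J_1}$ nonsingular. The sets $J_1$ and $J_2$ are disjoint.

(v) *A bound in momentum space.* Use $|\hat K_i|\le F=\eta^{-1/2}\nu^{1/2}$. Apply Lemma 2 to the tree edges at fixed extra momenta, and then integrate over the latter:

$$
|\hat\Sigma(k)|\le C^l\,\eta^{1-l/2+h/2+\alpha r/4}\Big(\ln\frac1\eta\Big)^{h+1}\le C^l\,\eta^{1-l/2+h/4+\alpha r/8}.
$$

The second inequality uses $r\ge1$. By (7), $p\le32r+4h$, so $h/4+\alpha r/8\ge\gamma p$. ∎

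The principle that a diagram is small in proportion to its distance from a ladder is due to Erdős, Salmhofer and Yau [9], who proved it for permutation diagrams by another argument. Pairs of spanning structures also appear in the graph estimates of [17]. The invariant (4) applies to arbitrary partitions, and it also controls the cost of computation, as we now show.

**Lemma 4.** *There are at most $C^nn^{2p}$ diagrams on $n$ points with complexity $p$. If all kernels have range at most $D\ge1$, the sum of the terms of (3) with $p(\pi)<P$, $P\ge1$, can be computed in $C^n(2nD+1)^{CP}$ operations.*

*Proof.* A connected diagram with given $l,h,\beta$ is specified by the following data.

- A spanning tree, drawn as a plane tree rooted at the first block: at most $4^v$ choices.
- The $\beta$ other edges of the merged graph: at most $v^{2\beta}$ choices.
- The block sizes $b_1,\dots,b_v$: at most $2^l$ choices.
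- The tour. It leaves vertex $i$ exactly $b_i$ times, and that vertex has at most $2b_i$ neighbours. Allowing loops, there are at most $\prod_i(2b_i+1)^{b_i}\le C^ll^h$ choices.

Since $2\beta+h\le4+2p$, the product is at most $C^ll^{2p}$. The choices of $h$ and $\beta$ are absorbed in $C^l$. A general diagram consists of a non-crossing partition, of which there are at most $4^n$, and a connected diagram on each class. This proves the count. It also gives a list, from which repetitions are removed by sorting.

To evaluate a diagram, take a component which occupies an interval and compute its kernel $\Sigma$. Replace it and its two neighbouring kernels by $K\Sigma K'$, and repeat. The last component leaves a trace $\mathcal T[\Sigma K]$.

All relative positions lie in a cube of $\Omega=(2nD+1)^d$ sites. In a component, put the first block at the origin. Fix the orbital indices, the position of the last block, and the positions of the ends of the $\beta$ edges outside a spanning tree of the merged graph. The remaining factors belong to the vertices and edges of that tree. They are summed leaf by leaf in $O(l\Omega^2)$ operations. As $\beta\le P+1$, one diagram costs at most $C^n\Omega^{2P+5}$. ∎

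**Proposition 5.** *For sufficiently small $\eta$, all $n\le\eta^{-\gamma/6}$ and all $P\ge0$,*

$$
\sum_{\pi:\ p(\pi)\ge P}|u_\pi{\rm Val}(\pi)|\le C^n\,\eta^{-n/2+\gamma P/2}\prod_{i=1}^n\|K_i\|_* . \tag{8}
$$

*Proof.* Remove components one at a time, as in Lemma 4. By (5) and Lemma 3, a component with $l$ points and complexity $p$ contributes a factor $C^l\eta^{-l/2+\gamma p}$. The last component obeys the same bound, because $|\mathcal T[\Sigma K]|\le C\eta^{-1}\|\Sigma\|\|K\|_*$. Hence

$$
|{\rm Val}(\pi)|\le C^n\eta^{-n/2+\gamma p(\pi)}\prod_i\|K_i\|_* .
$$

Since $|\xi_R|\le1$, Cauchy's estimate for the cumulant generating function gives $|u_l|\le C^ll!$. As $l!\le2l^{l-2}$, it follows that $|u_\pi|\le C^nn^{p(\pi)}$. With the count in Lemma 4, the sum over $p$ is bounded by a geometric series of ratio $n^3\eta^\gamma\le\eta^{\gamma/2}\le\frac12$. ∎

## 3. The Hamiltonian and current operators

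A *word of degree $a$* is an operator $A_0\xi A_1\cdots\xi A_a$ in which the kernels $A_i$ have bounded range and size. We consider Hermitian operators

$$
H=H_0+V,\qquad V=\lambda V_1+\lambda^2V_2,\qquad j=j_0+j_1+j_2, \tag{9}
$$

where $V_a$ and $j_a$ are sums of a bounded number of words of degree $a$.

The tight-binding linear muffin-tin orbital Hamiltonian of [1] has this form when its structure matrix $\mathbf S$ has finite range. Write the potential parameters as $C_R=\bar C+\lambda C'\xi_R$ and $\Delta_R^{1/2}=\bar D+\lambda D'\xi_R$. Then

$$
H_0=\bar C+\bar D\,\mathbf S\bar D,\qquad V_1=C'\xi+D'\xi\,\mathbf S\bar D+\bar D\,\mathbf SD'\xi,\qquad V_2=D'\xi\,\mathbf SD'\xi .
$$

The finite-range current built from $J_{AA},J_{AB},J_{BA},J_{BB}$ in [1] is bilinear in $n_R,n_{R'}$, so it also has the form (9). Its randomness need not be weak.

Let $z$ have real part $E$ or $E+\omega$, with $\eta\le|{\rm Im}\,z|\le1$. The resolvent identity gives

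$$
G=G^{(N)}+G\,(VG_0)^N,\qquad G^{(N)}=\sum_{i<N}G_0(VG_0)^i .
$$

Assume that $N\ge1$ and $4N+4\le\eta^{-\gamma/6}$.

The trace $\|(VG_0)^N\|_2^2=\mathcal T[(G_0^*V)^N(VG_0)^N]$ is a sum of at most $C^N$ expressions $\lambda^n\mathcal T[\xi K_1\cdots\xi K_n]$, with $2N\le n\le4N$. Successive resolvents are separated by a factor $\xi$, except at the point where the trace closes. By (5), $\prod\|K_i\|_*\le C^n/\eta$. Provided that $\eta/\lambda^2$ is large enough, (8) with $P=0$ gives

$$
\|(VG_0)^N\|_2^2\le\eta^{-1}(C\lambda^2/\eta)^N .
$$

We now fix $\eta=\Lambda\lambda^2$, with the constant $\Lambda\ge1$ so large that the right side is at most $4^{-N}/\eta$. Since $\|G\|\le1/\eta$,

$$
\|G-G^{(N)}\|_2\le\eta^{-3/2}\,2^{-N}. \tag{10}
$$

Next expand $\mathcal T[jG^{(N)}(z)\,jG^{(N)}(z')]$, for two such energies, in the same way. There are at most $C^N$ terms, each with $n\le4N+4$ factors $\xi$ and a prefactor at most $\lambda^{n-4}$. Successive resolvents fail to be separated by $\xi$ at most twice, at the factors $j_0$. Thus $\prod\|K_i\|_*\le C^n\eta^{-2}$.

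Let $Q_{N,P}(z,z')$ be the result of keeping, in each term, only the diagrams with $p(\pi)<P$. Terms without $\xi$ are kept in full. From (8), (10) and $|\mathcal T[jXjY]|\le\|j\|^2\|X\|_2\|Y\|_2$ we obtain

$$
\big|\mathcal T[jG(z)jG(z')]-Q_{N,P}(z,z')\big|\le C\eta^{-3}2^{-N}+C^N\eta^{-4+\gamma P/2}. \tag{11}
$$

Our approximation to the integrand of (1) is

$$
S_{m,N,P}(E)=-\frac1{4\pi^2}\sum_{a,b=1}^m\ \sum_{\tau,\tau'=\pm1}\tau\tau'\,w_aw_b\;Q_{N,P}(E+i\tau y_a,\ E+\omega+i\tau'y_b). \tag{12}
$$

By (2) and (11), uniformly in $E$,

$$
|S-S_{m,N,P}|\le C\delta^{-2}e^{-m\delta/2\eta}+121^m\Big(C\eta^{-3}2^{-N}+C^N\eta^{-4+\gamma P/2}\Big). \tag{13}
$$

If $\delta\ge\eta$, no extrapolation is needed. We then take $m=1$, $y_1=\delta$ and $w_1=1$, and the first term of (13) is absent.

## 4. Results and Discussion

We take the matrix elements and all parameters to be rational, or complex with rational parts.

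**Theorem.** *Let the alloy have the form (9), and let its host satisfy (H). There are constants $\lambda_0,C>0$ with the following property. Suppose that $0<\epsilon\le\lambda\le\lambda_0$, $0<\delta\le1$, and*

$$
L:=\Big(1+\frac{\lambda^2}{\delta}\Big)\ln\frac1\epsilon\ \le\ \lambda^{-\gamma/4}.
$$

*Then, at any concentration, the averaged conductivity (1) of the infinite alloy can be computed deterministically to within $\epsilon$ in at most*

$$
e^{CL}=\epsilon^{-C(1+\lambda^2/\delta)}
$$

*arithmetic operations. The numbers involved have length polynomial in $1/\lambda$ and in the length of the input.*

*Proof.* The assumptions give $1/\lambda\le e^L$ and $1/\delta\le\lambda^{-3}\le\epsilon^{-3}$. We choose the three parameters in turn, so that each term of (13) is at most $\epsilon/100$.

1. If $\delta<\eta$, the first term requires $m=O\big((\eta/\delta)\ln(1/\epsilon)\big)=O(L)$.
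2. The second term then requires $N=O(L)$.
3. The third term requires $P\ln(1/\eta)\ge CL$. Since $L\ge\ln(1/\lambda)$, we may take an integer $P=O\big(L/\ln(1/\lambda)\big)$.

For small $\lambda_0$ the condition $4N+4\le\eta^{-\gamma/6}$ holds, because $N=O(\lambda^{-\gamma/4})$ while $\eta^{-\gamma/6}$ is a constant times $\lambda^{-\gamma/3}$.

To apply Lemma 4 we need kernels of finite range. For $z=E'+iy$, put $Y=(E'-H_0)^2+y^2$, and let $\bar Y$ be a fixed rational upper bound for $\|Y\|$. Then

$$
G_0(z)=(\bar z-H_0)\,\bar Y^{-1}\sum_{i\ge0}(1-Y/\bar Y)^i .
$$

Truncation gives a rational kernel with operator norm error $\epsilon'$ and range $O\big(\eta^{-2}\ln(1/\eta\epsilon')\big)$. Each diagram is multilinear in its kernels, and $\|K\|_*\le C\|K\|$. So (8) shows that this replacement changes (12) by at most $e^{CL}\epsilon'$. The terms without $\xi$ obey the same bound directly. It suffices to take $\epsilon'=e^{-O(L)}$, and the range is then at most $\lambda^{-C}$.

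By Lemma 4, one value of (12) now costs $m^2C^N\lambda^{-CP}=e^{O(L)}$ operations.

Finally, $|S'(E)|\le C\delta^{-3}$. The midpoint rule with $O(\delta^{-3}/\epsilon)=e^{O(L)}$ points therefore evaluates (1) to within $\epsilon/2$.

Apart from an overall factor $1/\pi$, the quantities at each energy are sums of at most $\exp({\rm poly}(1/\lambda))$ rational products of polynomial length. They have a common denominator of polynomial length. Rounding each value of (12) to within $\epsilon/100$ before the last summation gives the stated bound on the size of the numbers. ∎

Two classes of hosts illustrate the hypothesis (H).

*Simple cubic bands at all energies.* In $d=3$ with nearest-neighbour hopping $\frac12$,

$$
|G_0(R;z)|\le\int_0^\infty\prod_{i=1}^3|J_{R_i}(t)|\,dt .
$$

This is finite for $R=0$. Otherwise put $n=\max|R_i|$. For $t\le n/2$ we have $|J_n(t)|\le(t/2)^n/n!\le(e/4)^n$. For $t\ge n/2$ we use the uniform estimate $|J_l(t)|\le Ct^{-1/4}\big|t-|l|\big|^{-1/4}$ [18]. It bounds this part of the integral by

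$$
C\sum_i\int_{n/2}^\infty t^{-3/4}\big|t-|R_i|\big|^{-3/4}dt\le Cn^{-1/2}.
$$

Thus (H) holds with $\kappa=\frac12$, van Hove energies included. It also holds for any direct sum of such bands, which the disorder and the current may couple.

*General bands at regular energies.* Suppose that, for $|E-E_F|\le\omega$, the bands are non-degenerate and have non-zero velocity. Suppose also that no constant energy surface contains an open piece of a hyperplane. This resembles Lukkarinen's condition for the suppression of crossings [10].

These analytic surfaces have finite type, bounded by some integer $t$ on a slightly larger window by compactness. A smooth density on a surface of type $t$ has Fourier transform $O(|R|^{-1/t})$ [19]. This bounds the spectral density of $H_0$ in the window, and the energy derivative of that density is $O(1+|R|)$. The Cauchy integral for $G_0$ therefore loses at most a factor $\ln(2+|R|)$. The rest of the spectrum contributes a smooth symbol. So (H) holds for any $\kappa<1/t$.

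To compare methods, let $\delta$ be any fixed multiple of $\lambda^2$, however small, and let $\epsilon$ be any fixed power of $\lambda$.

| Method | Cost | Error |
|---|---|---|
| Augmented space recursion [1] | $\exp O(\lambda^{-2}\ln\lambda^{-1})$ | guaranteed, at that depth |
| CPA and ladder approximations [3, 4] | small | not adjustable |
| Random supercells [7, 8] | $\lambda^{-O(1)}$ | statistical |
| Equation (12) | $\lambda^{-O(1)}$ | guaranteed |

In this regime $P$ stays bounded as $\lambda\to0$. Diagrams of bounded complexity, followed by the extrapolation (2), thus determine the conductivity to any prescribed power of $\lambda$. Crossed diagrams and the higher cumulants of binary disorder are accounted for, and no terminator is needed.

The result has limits. It concerns weak, uncorrelated disorder at finite broadening, and the cost is still exponential in $\lambda^2/\delta$. We have not shown that the exponent of $1/\epsilon$ is below the value two of random sampling; the gain over sampling is that the error bound holds with certainty. The constants are far from optimal, with $\gamma=1/1024$ in the cubic example. We report no numerical calculation, and we have not checked (H) for the CuAu and AgAu bands of [1]. Expanding about the self-consistent medium instead of $H_0$ may give a cost polynomial in $\lambda^2/\delta$ as well, but we have not proved this.

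## References

[1] Tarafder K and Mookerjee A 2005 *Optical conductivity in disordered alloys: an approach via the augmented space recursion*, arXiv:cond-mat/0512300

[2] Mookerjee A 1973 *J. Phys. C* **6** 1340

[3] Velický B 1969 *Phys. Rev.* **184** 614; Banhart J 1999 *Phys. Rev. Lett.* **82** 2139

[4] Saha K K and Mookerjee A 2004 *Optical properties of random alloys: a formulation*, arXiv:cond-mat/0403456

[5] Tulip P R *et al* 2008 *Phys. Rev. B* **77** 165116, arXiv:0712.2388

[6] Zbarsky S 2019 arXiv:1903.04054; Tu Z C 2026 arXiv:2612.46429

[7] Weiße A 2004 arXiv:cond-mat/0402513; João S M *et al* 2019 arXiv:1910.05194

[8] Prodan E 2013 *Appl. Math. Res. Express* **2013** 176; for incommensurate systems, Etter S, Massatt D, Luskin M and Ortner C 2019 arXiv:1907.01314

[9] Erdős L, Salmhofer M and Yau H-T 2007 *Ann. Henri Poincaré* **8** 621; 2008 *Acta Math.* **200** 211

[10] Lukkarinen J 2007 *J. Math. Pures Appl.* **87** 193; Lukkarinen J and Spohn H 2007 *Arch. Ration. Mech. Anal.* **183** 93

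[11] Black A, Drogin R and Hernández F 2025 *Self-consistent equations and quantum diffusion for the Anderson model*, preprint; see also *Quantum diffusion at fixed weak disorder in the three-dimensional Anderson model*, arXiv:2612.44282

[12] Hass K C, Velický B and Ehrenreich H 1984 *Phys. Rev. B* **29** 3697

[13] Barvinok A 2016 *Combinatorics and Complexity of Partition Functions* (Springer); Patel V and Regts G 2017 *SIAM J. Comput.* **46** 1893

[14] Yonezawa F and Matsubara T 1966 *Prog. Theor. Phys.* **35** 357

[15] Lehner F 2002 *Europ. J. Combin.* **23** 1025

[16] Nash-Williams C St J A 1961 *J. London Math. Soc.* **36** 445; Tutte W T 1961 *J. London Math. Soc.* **36** 221

[17] Yang F, Yau H-T and Yin J 2021 arXiv:2104.12048

[18] Korotyaev E L and Møller J S 2019 *Ark. Mat.* **57** 397

[19] Stein E M 1993 *Harmonic Analysis* (Princeton University Press), chapter VIII, section 3.2
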